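\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\bdl}{\boldsymbol\delta}
\newcommand{\defn}[1]{{\bf #1}}

\title[Elekes--Szab\'o and nilpotence]{An elementary proof of the Elekes--Szab\'o characterisation of nilpotent groups}
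\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bays, Dobrowolski and Zou that a connected complex algebraic group is nilpotent exactly when it contains Elekes--Szab\'o configurations in weak general position. A packing argument with half-spaces replaces the product theorem and the sum-product theorem, and inclusion-exclusion replaces Mordell--Lang.
\end{abstract}

\maketitle

\section{Introduction}

Elekes and Szab\'o \cite{ES} found that a ternary algebraic relation which holds for almost quadratically many triples from finite sets in general position must come from an algebraic group. Which groups occur depends on what is meant by general position. If the sets meet proper subvarieties in boundedly many points, the group is commutative, by work of Breuillard and Wang \cite{BW}. Bays and Breuillard \cite{BB} allowed intersections of subpolynomial size, and obtained precisely the commutative groups. Bays, Dobrowolski and Zou \cite{BDZ} asked only for a power saving over the trivial bound, and obtained precisely the nilpotent groups.

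The purpose of this note is to prove this last result, which is Theorem~\ref{t:main} below, by elementary means.

\begin{definition}[{\cite[Definition~1.1]{BDZ}}]
Let $G$ be a connected complex algebraic group and let $\alpha,\tau\in\N$. A finite set $X\subseteq G$ is in \defn{weak $(\alpha,\tau)$-general position} if $|X|\geq\alpha$, and $|X\cap W|\leq|X|^{1-1/\tau}$ whenever $W\subsetneq G$ is irreducible, closed and of complexity at most $\alpha$.
\end{definition}

\begin{theorem}\label{t:main}
For a non-trivial connected complex algebraic group $G$, the following are equivalent.
\begin{enumerate}[(I)]
\item $G$ is nilpotent.
\item For every $\alpha\in\N$ there is $\tau\in\N$ such that, for every $\epsilon>0$, there are finite sets $A,B,C\subseteq G$ in weak $(\alpha,\tau)$-general position with $n:=\max(|A|,|B|,|C|)\geq1/\epsilon$ and
\begin{equation}\label{e:ES}
|\{(a,b)\in A\times B: ab\in C\}|\geq n^{2-\epsilon}.
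\end{equation}
\end{enumerate}
Moreover, when $G$ is nilpotent, a single $\tau$ works for all $\alpha$.
\end{theorem}

\begin{remark}
The proof in \cite{BDZ} treats large sets with $\tau$ independent of $\epsilon$, as in (II), although the wording of \cite[Theorem~1.2]{BDZ} lets $\tau$ depend on $\epsilon$. The independence is needed. Indeed, in any non-trivial $G$, let $A=B=C$ be the union of a long progression $\{g^i:|i|\leq M\}$ and a fixed finite set lying on no proper subvariety of complexity at most $\alpha$. Then \eqref{e:ES} holds, and $|A\cap W|\leq|A|-1\leq|A|^{1-1/\tau}$ once $\tau$ is large enough. We also prove the more detailed pseudofinite form of the theorem, \cite[Theorem~2.14]{BDZ}, in which this ambiguity does not arise.
\end{remark}

For (II)$\Rightarrow$(I), we follow \cite{BW,BDZ} in passing to an approximate subgroup $X$ by the Balog--Szemer\'edi--Gowers--Tao theorem. From there, \cite{BDZ} uses Hrushovski's form \cite{Hr} of the product theorem for simple groups, Jordan's theorem, the sum-product theorem and the argument of \cite{BG2} for solvable groups. Alternatively it quotes the classification of approximate subgroups of $\GL_d(\C)$ from \cite{BGT}, which rests on similar ingredients. In Section~\ref{s:approx} we replace all of this with a direct construction of a non-identity element having few conjugates under $X$.

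The idea is to order a power of $X\subseteq\GL_d(\C)$ by a real linear functional, and to regard $\gamma$ as short if $a\gamma b$ is often near $ab$ in this order. Conjugates of a short element are short. Since $aub$ is linear in $u$, its position in the order is decided by half-spaces, and a few half-spaces cannot separate many points. So if $\gamma$ has many conjugates, then two of them, $u$ and $v$, are very close, and $u^{-1}v$ is much shorter than $\gamma$. A shortest element therefore has few conjugates.

The closest earlier argument is that of Breuillard and Green \cite[Lemma~3.1]{BG3}. Building on the classical proof of Jordan's theorem and on Solymosi's nearest-neighbour method \cite{So}, they find an element with large centraliser in an approximate subgroup of a special unitary group. They rely on a bi-invariant metric, which $\GL_d(\C)$ lacks. The order serves as a substitute, and the packing lemma we use with it is due to Dudley \cite{Du}.

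For (I)$\Rightarrow$(II), the proof in \cite{BDZ} first establishes a Mordell--Lang theorem using differentially closed fields, and then lifts it through the central series using nilboxes with generic generators. In Section~\ref{s:balls} we show instead that word balls in \emph{any} finitely generated Zariski-dense subgroup will do. A proper subvariety has many distinct translates by elements of a ball, and these meet in lower dimension, so induction and inclusion-exclusion give a power saving. This is a counting version of the escape from subvarieties of Eskin, Mozes and Oh \cite{EMO}. For related estimates on random walks in semisimple groups, see \cite{BeB}.

Beyond basic algebraic geometry and the count of regions in a hyperplane arrangement, we quote only two results: the Balog--Szemer\'edi--Gowers--Tao theorem (Fact~\ref{f:BSG}) and the growth rate of nilpotent groups (Fact~\ref{f:growth}). We do not recover the Mordell--Lang theorem of \cite{BDZ} or the polynomial bounds of \cite{BGT}; neither is needed. Theorem~\ref{t:main} is proved entirely with finite sets, and ultraproducts appear only in Section~\ref{s:psf}, where we deduce the pseudofinite form.

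\subsection{Setup}
Throughout, $G$ is a non-trivial connected complex algebraic group, and ``closed'' means Zariski-closed. We fix an embedding of $G$ as a locally closed subvariety of a projective space. The \defn{complexity} of a closed set $W\subseteq G$ is the least $\alpha$ such that $W$ is cut out in $G$ by forms of degree at most $\alpha$. We use only the following standard properties (cf.\ \cite[\S3]{BGT}), so any of the usual definitions would serve.

\begin{fact}\label{f:cx}
\begin{enumerate}[(i)]
\item A collection of closed subsets of $G$ has bounded complexity if and only if its members are among the fibres of one closed subset of $G\times P$, for some variety $P$. In particular, the complexity of $gW\cap g'W$ is bounded in terms of that of $W$.
\item A closed set of bounded complexity has boundedly many irreducible components, each of bounded complexity.
\end{enumerate}
\end{fact}

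A subset $X$ of a group is \defn{symmetric} if $1\in X=X^{-1}$. We write $X^k$ for the set of products of $k$ elements of $X$, and we set $\gamma^x:=x^{-1}\gamma x$ and $\gamma^X:=\{\gamma^x:x\in X\}$. A finite symmetric set $X$ is a \defn{$K$-approximate subgroup} if $X^2$ is covered by at most $K$ left translates of $X$. This implies $|X^k|\leq K^{k-1}|X|$, and it is preserved by homomorphisms.

\section{Approximate subgroups with a small conjugacy class}\label{s:approx}

This section contains the proof of (II)$\Rightarrow$(I). Its one substantial step is Proposition~\ref{p:conj}.

\subsection{Packing with half-spaces}
A \defn{half-space} of $\R^D$ is a set $\{u:\lambda(u)\leq t\}$, where $\lambda$ is a non-zero linear functional and $t\in\R$. It \defn{separates} two points if it contains exactly one of them. We include Dudley's proof of the following lemma.

\begin{lemma}\label{l:pack}
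Let $U\subseteq\R^D$ be finite, let $q\geq1$ and $0<p\leq1$, and let $\Hs$ be a random collection of at most $q$ half-spaces. Suppose that any two distinct points of $U$ are separated by some member of $\Hs$ with probability at least $p$. Then $|U|\leq(10Dq/p)^{2D}$.
\end{lemma}
\begin{proof}
We may assume $m:=|U|\geq2$. Take $s:=\lceil2p^{-1}\log m\rceil$ independent copies of $\Hs$. A given pair of points is separated by none of them with probability at most $e^{-ps}\leq m^{-2}$. Hence some $qs$ or fewer half-spaces separate all pairs. After moving them slightly, no point of $U$ lies on their boundaries. Since $M$ hyperplanes cut $\R^D$ into at most $\sum_{i\leq D}\binom Mi\leq(M+1)^D$ regions \cite[\S6.1]{Ma}, we get
\[ m^{1/D}\leq qs+1\leq5qp^{-1}\log m\leq10Dqp^{-1}m^{1/(2D)}.\qedhere \]
\end{proof}

\subsection{An element with few conjugates}

\begin{proposition}\label{p:conj}
Let $d,h\geq1$ be integers, and put $D:=2d^2$ and $k:=3\cdot6^h$. Let $X\neq\{1\}$ be a finite symmetric subset of $\GL_d(\C)$, and put $K:=|X^k|/|X|$. Then there is $\gamma\in X^k\setminus\{1\}$ with
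\[ |\gamma^X|\leq\bigl(30D\,2^hK^2\,|X^k|^{1/h}\bigr)^{2D}. \]
\end{proposition}
\begin{proof}
Identify $\Mat_d(\C)$ with $\R^D$, and choose an $\R$-linear functional $\ell$ which is injective on $X^k$. List its values on $X^k$ as $t_1<\dots<t_M$, and put $q:=\lceil M^{1/h}\rceil$. For $0\leq j\leq h$, let $\Pt_j$ be the partition of $\R$ into intervals obtained by cutting at those $t_i$ with $i<M$ and $q^{h-j}\mid i$, each cut point belonging to the interval on its left. Then $\Pt_0=\{\R\}$, each interval of $\Pt_j$ is a union of at most $q$ intervals of $\Pt_{j+1}$, and $\Pt_h$ separates the $t_i$. For matrices $y,z$, write $y\sim_jz$ if $\ell(y)$ and $\ell(z)$ lie in the same interval of $\Pt_j$.

Call $\gamma$ \defn{$j$-short} if $\gamma\in X^{6^j}\setminus\{1\}$ and
\[ a\gamma b\sim_j ab\quad\text{for at least $2^{-j}|X|^2$ pairs }(a,b)\in X^{6^j}\times X^{6^j}. \]
Every element of $X\setminus\{1\}$ is $0$-short. No element is $h$-short, since $a\gamma b$ and $ab$ are distinct elements of $X^k$. So there is a largest $j$ for which a $j$-short element $\gamma$ exists, and $j<h$. We show that this $\gamma$ is as required.

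Put $m:=6^j$ and $\Omega:=X^{m+1}\times X^{m+1}$. Let $u,v\in\gamma^X\subseteq X^{m+2}$ be distinct. We make two observations.
\begin{enumerate}[(a)]
\item \emph{At least $2^{-j}|X|^2$ pairs $(a,b)\in\Omega$ satisfy $aub\sim_jab$.}

Indeed, if $u=\gamma^x$ with $x\in X$, replace each pair $(a,b)$ witnessing that $\gamma$ is $j$-short with $(ax,x^{-1}b)$.
\item \emph{Fewer than $2^{-j-1}|X|^2$ pairs $(a,b)\in\Omega$ satisfy $aub\sim_{j+1}avb$.}

Otherwise, as $X^{2m+4}\subseteq X^{6m}$, the corresponding pairs $(au,b)$ would witness that $u^{-1}v$ is $(j+1)$-short.
\end{enumerate}

For $(a,b)\in\Omega$, consider the interval of $\Pt_j$ containing $\ell(ab)$, and its subdivision by $\Pt_{j+1}$. Let $\Hs(a,b)$ consist of the half-spaces
\[ \{y\in\Mat_d(\C):\ell(ayb)\leq t\}, \]
where $t$ ranges over the at most $q+1$ finite endpoints of the pieces. If $aub\sim_jab$ and $aub\not\sim_{j+1}avb$, then $\ell(aub)$ lies in one of these pieces and $\ell(avb)$ lies outside that piece, so a member of $\Hs(a,b)$ separates $u$ from $v$. By (a) and (b), for uniformly random $(a,b)\in\Omega$ this has probability at least
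\[ 2^{-j-1}|X|^2/|\Omega|\geq2^{-h}K^{-2}. \]
Now apply Lemma~\ref{l:pack} to $U=\gamma^X$, noting that $q+1\leq3|X^k|^{1/h}$.
\end{proof}

\subsection{Centreless quotients}

\begin{lemma}\label{l:quot}
If $G$ is not nilpotent, there is a homomorphism of algebraic groups $\pi:G\to\GL_d(\C)$ whose image $\bar G$ has trivial centre and is a non-nilpotent quotient of $G$ of least dimension.
\end{lemma}
\begin{proof}
Let $Q$ be any non-nilpotent quotient of $G$ of least dimension, and let $Z$ be its centre. Then $Q/Z$ is not nilpotent either, so $Z$ is finite. The adjoint representation of $Q$ has kernel $Z$; let $\bar G\cong Q/Z$ be its image. If $z\in Q$ is central modulo $Z$, then $x\mapsto[z,x]$ maps the connected group $Q$ into the finite set $Z$. This map is therefore constant, and $z\in Z$.
\end{proof}

\subsection{Main theorem}
We need the non-commutative Balog--Szemer\'edi--Gowers theorem, in the following form.

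\begin{fact}[{Tao \cite[Theorem~5.4]{Tao}}]\label{f:BSG}
There is an absolute constant $c$ with the following property. Let $K\geq2$, and let $A,B,C$ be subsets of a group, each of size at most $n$, such that $ab\in C$ for at least $n^2/K$ pairs $(a,b)\in A\times B$. Then there are a $K^c$-approximate subgroup $X$ and an element $g$ with $|X|\leq K^cn$ and $|A\cap gX|\geq K^{-c}n$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\underline{(I)$\Rightarrow$(II)}, with $\tau$ independent of $\alpha$: this is Corollary~\ref{c:balls} below.

\underline{(II)$\Rightarrow$(I)}: Suppose $G$ is not nilpotent, and take $\pi:G\to\bar G\leq\GL_d(\C)$ from Lemma~\ref{l:quot}. For $g\in G$ and $\gamma,\gamma'\in\bar G$ with $\gamma\neq1$, the closed set
\[ W(g,\gamma,\gamma'):=\{gx:x\in G,\ \gamma^{\pi(x)}=\gamma'\} \]
is a proper subset of $G$, because $\gamma$ is not central in $\bar G$. By Fact~\ref{f:cx}, there is $\alpha$, depending only on $G$, such that each of these sets has at most $\alpha$ irreducible components, each of complexity at most $\alpha$. Let $\tau$ be given by (II) for this $\alpha$. Let $\epsilon>0$ be small, and take $A,B,C$ and $n$ as in (II). Implied constants below depend only on $G$ and $\tau$.

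Apply Fact~\ref{f:BSG} with $K:=2n^\epsilon$ to obtain $X$ and $g$. Then $\pi(X)$ is a $K^c$-approximate subgroup of size at most $K^cn$. Proposition~\ref{p:conj} with $h:=4D\tau$ gives $\gamma\in\bar G\setminus\{1\}$ such that
\[ |\gamma^{\pi(X)}|\leq K^{O(1)}n^{1/(2\tau)}. \]
(If $\pi(X)=\{1\}$, any $\gamma\neq1$ will do.) The sets $W(g,\gamma,\gamma')$ with $\gamma'\in\gamma^{\pi(X)}$ cover $gX$. So some irreducible component $W$ of one of them satisfies
\[ |A\cap W|\geq K^{-O(1)}n^{1-1/(2\tau)}. \]
Since $K=2n^\epsilon$ and $n\geq1/\epsilon$, for small enough $\epsilon$ the right-hand side exceeds $n^{1-1/\tau}\geq|A|^{1-1/\tau}$. This contradicts the weak $(\alpha,\tau)$-general position of $A$.
\end{proof}

\section{Weak general position of word balls}\label{s:balls}

\subsection{Dense subgroups and their growth}
Fix a finite symmetric set $S\subseteq G$ generating a Zariski-dense subgroup. To see that one exists, let $(v_i)$ be a real basis of the Lie algebra of $G$, and let $S$ consist of $1$ and the elements $\exp(\pm v_i)$ and $\exp(\pm\sqrt2v_i)$. The Euclidean closure of $\langle S\rangle$ contains each $\exp(\R v_i)$, so it is an open subgroup, and hence is $G$.

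\begin{lemma}\label{l:escape}
If $W\subsetneq G$ is closed and non-empty, there are more than $N$ distinct translates $gW$ with $g\in S^N$.
\end{lemma}
\begin{proof}
It suffices to see that the finite sets $T_i:=\{gW:g\in S^i\}$ increase strictly with $i\geq0$. If $T_i=T_{i+1}$, then $\bigcup T_i$ is a non-empty closed set invariant under $\langle S\rangle$, so it is $G$. This is impossible, as $G$ is irreducible.
\end{proof}

Nilpotence will be used only through the following classical estimate.

\begin{fact}[Bass \cite{Ba}, Guivarc'h \cite{Gu}]\label{f:growth}
If a finite symmetric set $S$ generates an infinite nilpotent group, there are an integer $e\geq1$ and a constant $c>0$ such that $c^{-1}N^e\leq|S^N|\leq cN^e$ for all $N\geq1$.
\end{fact}

\subsection{The proof of weak general position}
Assume now that $G$ is nilpotent, and let $e$ be as in Fact~\ref{f:growth}. Implied constants may depend on $G$ and $S$.

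\begin{theorem}\label{t:balls}
Let $0\leq r<\dim G$. If $W\subseteq G$ is closed, of dimension at most $r$ and complexity at most $\alpha$, then for all $N\geq1$
\[ |W\cap S^N|=O_\alpha\bigl(N^{e-2^{-r}}\bigr). \]
\end{theorem}
\begin{proof}
We use induction on $r$, for all $\alpha$ at once. By Fact~\ref{f:cx}(ii) we may assume that $W$ is irreducible. If $r=0$ then $W$ is a point, and the bound holds because $e\geq1$.

Let $r\geq1$, and put $m:=\lceil N^{2^{-r}}\rceil\leq N$. By Lemma~\ref{l:escape}, choose $g_1,\dots,g_m\in S^N$ with the $g_iW$ distinct, and put $Y_i:=g_i(W\cap S^N)\subseteq g_iW\cap S^{2N}$. For $i\neq j$, the set $g_iW\cap g_jW$ has dimension at most $r-1$ and complexity $O_\alpha(1)$. The inductive hypothesis, applied at radius $2N$, gives
\[ |Y_i\cap Y_j|=O_\alpha\bigl(N^{e-2^{1-r}}\bigr)=O_\alpha(N^e/m^2). \]
By inclusion-exclusion,
\[ m\,|W\cap S^N|=\sum_i|Y_i|\leq|S^{2N}|+\sum_{i<j}|Y_i\cap Y_j|=O_\alpha(N^e). \]
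Dividing by $m$ completes the induction.
\end{proof}

\begin{corollary}\label{c:balls}
Condition (II) of Theorem~\ref{t:main} holds with $\tau:=e\,2^{\dim G}$ for every $\alpha$.
\end{corollary}
\begin{proof}
Take $A=B=C:=S^{2N}$, so that $n$ is comparable to $N^e$. The left-hand side of \eqref{e:ES} is at least $|S^N|^2$, which is comparable to $n^2$. By Theorem~\ref{t:balls}, $|A\cap W|=O_\alpha(n^{1-2/\tau})$ for every proper closed $W$ of complexity at most $\alpha$. So any sufficiently large $N$ works.
\end{proof}

\begin{remark}
The nilprogression of length $N$ on generators $x_1,\dots,x_l$, in the sense of \cite{BDZ}, lies between $S^N$ and $S^{lN}$, where $S=\{1,x_1^{\pm1},\dots,x_l^{\pm1}\}$. So Theorem~\ref{t:balls} also applies to nilprogressions, provided only that their generators generate a Zariski-dense subgroup.
\end{remark}

\section{The pseudofinite formulation}\label{s:psf}

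We now deduce \cite[Theorem~2.14]{BDZ}. Nothing above depends on this section.

\subsection{Definitions}
We use the terminology of \cite{BDZ}. Let $\U$ be a non-principal ultrafilter on $\N$, let $\K:=\C^\U$, and fix a positive infinite $\xi\in\R^\U$. Subsets are now subsets of $G(\K)$, and subvarieties are over $\K$. For an internal set $X$, let $\bdl(X)$ be the standard part of $\log_\xi|X|$. For a \defn{$\bigwedge$-internal} set, that is, a countable intersection of internal sets, $\bdl$ is the infimum of its values on internal supersets. A set $X$ is \defn{broad} if $0<\bdl(X)<\infty$.

A broad internal set $X$ is \defn{wgp} if $\bdl(X\cap W)<\bdl(X)$ for all proper subvarieties $W$, and is wgp \defn{with a gap} if the difference is bounded away from $0$. A broad set $X$ is \defn{hwgp} if $\bdl(X/N)>0$ for all proper normal algebraic subgroups $N$. A \defn{coarsely approximate subgroup} is a broad symmetric internal set $X$ with $X^2\subseteq FX$ for some internal $F$ with $\bdl(F)=0$.

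We will use that an internal family of hyperfinite subsets of a fixed hyperfinite set has a member of largest size. For example, applying this to intersections with cosets of $N$ shows that wgp implies hwgp. Clearly wgp also implies Zariski-density.

\subsection{The equivalences}

\begin{theorem}
The following are equivalent.
\begin{enumerate}[(i)]
\item There are broad internal wgp sets $A,B,C$ with
\[ \bdl(\{(a,b)\in A\times B:ab\in C\})=2\bdl(A)=2\bdl(B)=2\bdl(C). \]
\item $G$ has a Zariski-dense hwgp coarsely approximate subgroup.
\item $G$ has a broad Zariski-dense hwgp $\bigwedge$-internal subgroup.
\item $G$ is nilpotent.
\item $G$ has a coarsely approximate subgroup which is wgp with a gap.
\item[(v$'$)] $G$ has a wgp coarsely approximate subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
\underline{(iv)$\Rightarrow$(v), (ii), (iii)}:
Put $\nu:=\lfloor\xi\rfloor$ and $X:=S^{2\nu}$. By Theorem~\ref{t:balls}, both $X$ and $S^{\lfloor\sqrt\nu\rfloor}$ are broad and wgp with a gap. A maximal family of disjoint translates $fS^\nu$ with $f\in X^2$ has at most $|S^{5\nu}|/|S^\nu|=O(1)$ members, and the corresponding translates $fX$ cover $X^2$. So $X$ witnesses (v) and (ii). The broad subgroup $\bigcap_{i\in\N}S^{\lfloor\nu/2^i\rfloor}$ contains $S^{\lfloor\sqrt\nu\rfloor}$, so it witnesses (iii).

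\underline{(v)$\Rightarrow$(v$'$)$\Rightarrow$(i)}:
The first implication is trivial. For the second, take $A=B:=X$ and $C:=X^2\subseteq FX$. Then $\bdl(C)=\bdl(X)$, and $C$ is wgp because $|C\cap W|\leq|F|\max_{f\in F}|X\cap f^{-1}W|$.

\underline{(i)$\Rightarrow$(iv)}:
Given $\alpha$, the maximum of $|A\cap W|$ over proper subvarieties $W$ of complexity at most $\alpha$ is attained, so it is at most $|A|^{1-1/\tau}$ for some $\tau\in\N$. The same holds for $B$ and $C$. By \L o\'s's theorem we obtain (II), and Theorem~\ref{t:main} applies.

\underline{(ii) or (iii)$\Rightarrow$(iv)}:
Let $Y$ witness (ii) or (iii), and suppose $G$ is not nilpotent. The image of $Y$ under the map $\pi$ of Lemma~\ref{l:quot} is broad, by hwgp, and inherits the other properties of $Y$. So we may assume $G=\bar G\leq\GL_d$.

Let $L\neq1$ be the term at which the lower central series of $G$ stabilises. Its centraliser $N$ is a proper normal algebraic subgroup. Any $\gamma\in G(\C)\setminus\{1\}$ is non-central, so the closed normal subgroup it generates is infinite. By minimality of $\dim G$, that subgroup has nilpotent quotient, and so contains $L$. Thus the centraliser of $\gamma^G$ lies in $N$. By \L o\'s's theorem, this remains true for $\gamma\in G(\K)\setminus\{1\}$.

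Let $h\in\N$ and $k:=3\cdot6^h$. There is a symmetric internal $X\supseteq Y^2$ with $\bdl(X^k)\leq\bdl(Y)+1/h$. In case (ii) take $X=Y^2$. In case (iii) write $Y=\bigcap_iY_i$ with the $Y_i$ symmetric, internal and decreasing; then $\bigcap_iY_i^k=Y$ by $\aleph_1$-compactness, so a suitable $Y_i$ works. Proposition~\ref{p:conj}, applied in each co-ordinate, gives $\gamma\neq1$ with $\bdl(\gamma^X)=O(1/h)$, where the constant depends only on $d$ and $\bdl(Y)$.

Since $Y$ is Zariski-dense, there are $y_1,\dots,y_{d^2}\in Y$ such that the matrices $\gamma^{y_i}$ have the same linear span as $\gamma^G$. For $y\in Y$, the tuple $(\gamma^{y_iy})_i$ has its entries in $\gamma^X$, and it determines the coset $Ny$. Hence $\bdl(Y/N)\leq d^2\bdl(\gamma^X)=O(1/h)$. As $h$ was arbitrary, $\bdl(Y/N)=0$, which contradicts hwgp.
\end{proof}

\end{document}
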